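\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Iso}{\operatorname{Isom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rigid lifts of quotient graphs in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
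\maketitle

\begin{abstract}
Which multigraphs are quotients of bar-joint frameworks that are rigid under symmetry-preserving motions? Dewar, Grasegger, Kastis and Nixon answered this for point groups in the plane. In $\R^d$ they treated sufficiently dense subgroups of $O(d)$ and certain groups containing a lattice. We give necessary and sufficient counts, in every dimension, for every group of isometries with an orbit that affinely spans $\R^d$. This class contains all non-trivial irreducible point groups, finite or infinite, and all crystallographic groups, and the result proves a conjecture of those authors. We also determine the groups for which the basic sparsity count is sufficient, and extend the periodic theorem of Borcea and Streinu to all crystallographic groups. In $\R^3$ we obtain a combinatorial characterisation, checkable in polynomial time, for every group of isometries other than the trivial one.
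\end{abstract}

\section{Introduction}

A bar-joint \emph{framework} in $\R^d$ places the vertices of a graph at points and treats each edge as a bar of fixed length. It is \emph{rigid} if every continuous motion allowed by the bars comes from isometries. For generic placements, rigidity depends only on the graph and is decided by the rank of the rigidity matrix \cite{AR}. The rigid graphs are described by counting conditions when $d\le 2$ \cite{PG,Laman}. Finding such a description for $d\geq 3$ is a long-standing open problem.

When a framework has a symmetry group $\Gamma$, one may ask only about motions that keep the symmetry. This is \emph{forced symmetric rigidity}. The framework is encoded by a quotient multigraph $G$ and a \emph{gain map}, which labels the edges of $G$ by elements of $\Gamma$, and the rigidity matrix is replaced by an orbit matrix \cite{SW}. The rigid gain graphs are known for many plane groups \cite{Bern22,JKT,MT}, and for body-bar frameworks in all dimensions \cite{Tan}; see \cite{CKST} for recent developments. For bar-joint frameworks with $d\ge3$ they are not known.

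More can be said if only $G$ is prescribed and the gains may be chosen. For lattices of translations this problem was solved in all dimensions by Whiteley \cite{Wh} (fixed lattice) and by Borcea and Streinu \cite{BS11} (flexible lattice). Dewar, Grasegger, Kastis and Nixon \cite{DGKN} took it up for other groups and settled the plane point groups. In $\R^d$ they proved that a $(d,0)$-tight multigraph has a rigid gain map if $\Gamma$ is dense in $O(d)$, or is $\varepsilon$-dense for a suitably small $\varepsilon$ \cite[Theorems 5.5 and 5.7]{DGKN}. They reached the same conclusion for groups containing a lattice and $-I$. For a lattice extended by any point group with no fixed vector, they assumed in addition that $G$ has a spanning $(d,d)$-tight subgraph, and conjectured that this is unnecessary \cite[Theorems 5.2 and 5.3]{DGKN}. They also asked how large a point group needs to be. As far as we know, these are the strongest results to date. Note that for $d\ge3$ the finite subgroups of $O(d)$ are not arbitrarily dense \cite{Turing}, so density cannot be expected to settle the finite case.

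In this article we solve the problem for every group $\Gamma\le\Iso(\R^d)$ with an orbit that affinely spans $\R^d$. The answer depends on two integers: the dimension $k$ of the space of symmetry-preserving trivial motions, and the dimension $s$ of a space of invariant quadratic forms. A multigraph has a minimally rigid gain map if and only if it is $(d,k)$-tight and each connected bipartite subgraph with $n\geq 2$ vertices has at most
\[
(d+1)n-k-s-1
\]
edges (Theorem \ref{t:main}). The result applies to every group with $k=0$, so it answers the question above, and to every group containing a lattice, so it proves the conjecture. The order of the group turns out to play no role: for a point group with $k\le d$, every $(d,k)$-tight multigraph has a rigid gain map if and only if the group is irreducible (Theorem \ref{t:irr}). We also treat groups with an orbit spanning a hyperplane, and crystallographic groups with a flexible lattice.

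We then go on to groups with smaller orbits, and solve the problem for \emph{every} non-trivial subgroup of $\Iso(\R^3)$ (Theorem \ref{t:3d}). The one group left out corresponds to generic rigidity in $\R^3$. We do not solve the problem for all groups when $d\ge4$, where a single reflection already encodes generic rigidity in $\R^{d-1}$.

Our method is to give each edge all possible gains at once. Representation theory determines the flexes of this overbraced structure, and a theorem of Rado \cite{Rado} then selects one gain per edge. The idea of assigning a subspace to each edge and choosing one vector from each goes back to Lov\'asz \cite{Lov}. Tanigawa \cite{Tan} used it, together with group representations, for gain graphs whose gains are fixed.

The paper is arranged as follows. Section \ref{sec:back} recalls symmetric frameworks and applies Rado's theorem. Section \ref{sec:groups} puts an arbitrary group into a normal form. Section \ref{sec:high} contains the results for general $d$, and Section \ref{sec:three} those for $d=3$.

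\section{Symmetric frameworks}\label{sec:back}

Throughout, $G=(V,E)$ is a finite multigraph, with loops allowed, and each edge $e=vw$ has a reference direction. For $F\subseteq E$ let $V(F)$ be the set of ends of edges in $F$, and put $n(F)=|V(F)|$. Let $\bar F$ be the simple graph on $V(F)$ obtained by deleting loops and merging parallel edges, and let $m(F)$ be its number of edges. We call a non-empty set $F$ \emph{connected} or \emph{bipartite} if $(V(F),F)$ is so. In particular a bipartite set has no loop. For $0\le k\le d$, the multigraph $G$ is \emph{$(d,k)$-sparse} if $|F|\le d\,n(F)-k$ for all non-empty $F\subseteq E$, and \emph{$(d,k)$-tight} if also $|E|=d|V|-k$. It is enough to check sparsity on connected sets. ``Almost all'' means all outside a proper algebraic subset.

Let $\Gamma$ be any subgroup of $\Iso(\R^d)$, and write $\gamma_\ell$ for the linear part of $\gamma\in\Gamma$. We label edges by a map $\phi:E\to\Gamma$, with the convention that reversing an edge inverts its label. It is a \emph{gain map} if no loop has label $1$ and parallel edges, directed alike, have different labels. A placement $p:V\to\R^d$ then gives the \emph{covering framework}, with joints $\delta p_v$ for $(v,\delta)\in V\times\Gamma$ and a bar from $\delta p_v$ to $\delta\phi(e)p_w$ for each $e=vw$.

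For $e=vw$ and $\gamma\in\Gamma$, define a linear functional on maps $u:V\to\R^d$ by
\[
R_{e,\gamma}(u)=\ip{p_v-\gamma p_w}{u_v-\gamma_\ell u_w}.
\]
The \emph{orbit rigidity matrix} $R(G,\phi,p)$ has rows $R_{e,\phi(e)}$, and the elements of its kernel are the \emph{flexes}. An \emph{infinitesimal isometry} is a vector field $\xi(x)=Tx+b$ with $T$ skew-symmetric. A flex $u$ is \emph{trivial} if some such $\xi$ satisfies $\xi(\delta p_v)=\delta_\ell u_v$ for all $v$ and $\delta$.

\begin{definition}
A gain map $\phi$ is \emph{rigid} if, for some placement $p$, every flex is trivial. It is \emph{minimally rigid} if $p$ can be chosen so that the rows of $R(G,\phi,p)$ are also independent.
\end{definition}

Call $\xi$ \emph{invariant} if $\xi(\gamma x)=\gamma_\ell\xi(x)$ for all $\gamma\in\Gamma$ and $x\in\R^d$. As in \cite{DGKN}, $k=k(\Gamma)$ is the dimension of the space of invariant infinitesimal isometries. We let $\mu=\mu(\Gamma)$ be the least codimension of the affine hull of an orbit $\Gamma x$. The next lemma is standard, but we include a proof since our covering frameworks need not span $\R^d$.

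\begin{lemma}\label{l:trivial}
If $\phi$ is rigid, then every flex is trivial for almost all $p$. If $|V|\ge\mu$, then $\phi$ is rigid if and only if $\max_p\rank R(G,\phi,p)=d|V|-k$.
\end{lemma}

\begin{proof}
We claim that the trivial flexes are exactly the maps $v\mapsto\xi(p_v)$ with $\xi$ invariant. Such maps are clearly trivial flexes. Conversely, let $\xi(x)=Tx+b$ induce a trivial flex. Put the origin in the affine hull $S$ of the joints, and let $P$ be the orthogonal projection onto $S^\perp$. Replacing $T$ by $T-PTP$ does not change $\xi$ on $S$, so assume $PTP=0$. An infinitesimal isometry with this property is determined by its values on $S$. For $\gamma\in\Gamma$, the field $x\mapsto\gamma_\ell^{-1}\xi(\gamma x)$ has the same property and agrees with $\xi$ on $S$. Hence $\xi$ is invariant.

Almost all $p$ therefore maximise the dimension of the space of trivial flexes and minimise that of the space of flexes. This gives the first statement. If $|V|\ge\mu$, then for almost all $p$ the joints span an affine subspace of codimension at most one. A non-zero infinitesimal isometry cannot vanish on a hyperplane, so the trivial flexes then form a space of dimension $k$.
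\end{proof}

Taking $|V|=1$ in the proof shows that $k\le d$ whenever $\mu\le1$. We next recall Rado's theorem, in its deficiency form.

\begin{theorem}[{\cite{Rado}, see \cite[Section 11.2]{Oxley}}]\label{t:rado}
Let $(A_e)_{e\in E}$ be a finite family of non-empty subsets of a finite-dimensional vector space. The largest dimension spanned by a choice of vectors $a_e\in A_e$ is
\[
\min_{F\subseteq E}\Big(\dim\spn\bigcup_{e\in F}A_e+|E\setminus F|\Big).
\]
\end{theorem}

For $F\subseteq E$ define
\begin{align*}
Z(F,p)&=\{u:V(F)\to\R^d \;:\; R_{e,\gamma}(u)=0\text{ for all }e\in F,\ \gamma\in\Gamma\},\\
\rho(F)&=d\,n(F)-\min_p\dim Z(F,p).
\end{align*}
The functional $R_{e,\gamma}$ is a derivative of the polynomial $\frac12\|x-\gamma y\|^2$, and these polynomials span a finite-dimensional space. So finitely many $\gamma$ suffice to define $Z(F,p)$ for all $p$, and the minimum is attained for almost all $p$. The function $\rho$ is additive over connected components. It is submodular, being the dimension of a sum of subspaces.

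\begin{proposition}\label{p:rado}
The maximum rank of $R(G,\phi,p)$, over all $\phi:E\to\Gamma$ and all $p$, is $\min_{F\subseteq E}(\rho(F)+|E\setminus F|)$. If $|V|\ge\mu$, then the following hold.
\begin{enumerate}[(i)]
\item $G$ has a minimally rigid gain map if and only if $|E|=d|V|-k$ and $|F|\le\rho(F)$ for every connected $F\subseteq E$.
\item $G$ has a rigid gain map if and only if it has some gain map and has a spanning subgraph with a minimally rigid gain map.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{t:rado} to the sets $A_e=\{R_{e,\gamma}:\gamma\in\Gamma\}$. The span of $\bigcup_{e\in F}A_e$ has dimension at most $\rho(F)$, with equality for every $F$ at almost all $p$. This gives the formula.

A loop labelled $1$ gives a zero row, and parallel edges with equal labels give equal rows. So a labelling with independent rows is automatically a gain map, and (i) follows from Lemma \ref{l:trivial}. For (ii), a row basis gives the subgraph. Conversely, if $G$ has a gain map, then there are enough unused labels in each parallel class to extend any gain map of a subgraph to $G$.
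\end{proof}

By (ii), it is enough to study minimally rigid gain maps.

\section{A normal form for symmetry groups}\label{sec:groups}

In this section we describe $Z(F,p)$ for an arbitrary group. Choose a $\Gamma$-invariant affine subspace $W$ of least dimension, put the origin in $W$, and let $U=W^\perp$. The group acts on $U$ through its linear parts. For a point group we have $W=0$ and $U=\R^d$. For a group containing $d$ independent translations we have $U=0$.

\begin{lemma}\label{l:normal}
There is a compact group $K\le O(d)$ preserving $W$ such that the Zariski closure of $\Gamma$ in $\Iso(\R^d)$ is
\[
\hat\Gamma=\{x\mapsto Ax+t \;:\; A\in K,\ t\in W\}.
\]
Any two choices of $W$ are parallel.
\end{lemma}

\begin{proof}
The closure $\hat\Gamma$ is a group. Let $L$ be its subgroup of translations and $K$ its group of linear parts. Since $\R t$ is the Zariski closure of $\mathbb Zt$, the group $L$ is a linear subspace, and it is $K$-invariant.

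The group $K$ is semialgebraic, so $\dim(\overline K\setminus K)<\dim K$ for its Euclidean closure $\overline K$ \cite[Section 2.8]{BCR}. As $\overline K\setminus K$ is a union of cosets of $K$, it is empty. Thus $K$ is compact. By the open mapping theorem for locally compact groups, $\hat\Gamma/L\cong K$ is compact too. Averaging an orbit shows that it fixes a point of $\R^d/L$, so some translate of $L$ is invariant.

Every $\Gamma$-invariant affine subspace is $\hat\Gamma$-invariant, and hence is a union of translates of $L$. So the smallest ones are translates of $L$, and with our choice of origin $W=L$. Each element of $\hat\Gamma$ sends $0$ into $W$, which gives the stated form.
\end{proof}

Conditions that are polynomial in $\gamma$ hold on $\Gamma$ if and only if they hold on $\hat\Gamma$. So we may replace $\Gamma$ by $\hat\Gamma$ when computing $Z(F,p)$, $k$, $\mu$ or invariant subspaces. For a $K$-invariant subspace $X$, let $X^K$ be its space of fixed vectors. Let $\Sym(X)$ and $\Skew(X)$ be the spaces of symmetric and skew-symmetric endomorphisms of $X$ that commute with $K$. The field $Tx+b$ is invariant exactly when $T$ commutes with $K$, $TW=0$, and $b$ is fixed by $K$. Hence
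\begin{equation}\label{e:k}
k=\dim W^K+\dim U^K+\dim\Skew(U).
\end{equation}

\begin{lemma}\label{l:eq}
Let $U=U_0\oplus\dots\oplus U_j$ be an invariant orthogonal decomposition in which $U_0=U^K$ and no two summands share an irreducible constituent. Denote components by superscripts. For $e=vw$, we have $R_{e,\gamma}(u)=0$ for all $\gamma\in\Gamma$ if and only if
\begin{gather}
u_v^W=u_w^W\in W^K,\label{e:W}\\
\ip{p_v^i}{Au_w^i}+\ip{u_v^i}{Ap_w^i}=0\qquad(A\in K,\ i\ge1),\label{e:cross}\\
\ip{p_v^0-p_w^0}{u_v^0-u_w^0}+\sum_{i\ge1}\big(\ip{p_v^i}{u_v^i}+\ip{p_w^i}{u_w^i}\big)=0.\label{e:norm}
\end{gather}
\end{lemma}

\begin{proof}
The condition is $\ip{p_v-Ap_w-t}{u_v-Au_w}=0$ for all $A\in K$ and $t\in W$. Varying $t$ gives $u_v^W=Au_w^W$ for all $A$, which is \eqref{e:W}. What remains is $\ip{p_v^U-Ap_w^U}{u_v^U-Au_w^U}=0$. As a function of $A$, this inner product is the constant in \eqref{e:norm} minus the sum of the functions in \eqref{e:cross}. By Schur orthogonality these terms are pairwise orthogonal in $L^2(K)$, so they must vanish separately.
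\end{proof}

A vector $x\in X$ is \emph{cyclic} if $Kx$ spans $X$ linearly. If one vector of $X$ is cyclic, then almost all are. An endomorphism of $X$ commuting with $K$ is determined by its value at a cyclic vector. The next lemma solves \eqref{e:cross}.

\begin{lemma}\label{l:cyclic}
Let $x,x'\in X$ be cyclic, and let $\dot x,\dot x'\in X$. Then $\ip{x}{A\dot x'}+\ip{\dot x}{Ax'}=0$ for all $A\in K$ if and only if $\dot x=Cx$ and $\dot x'=-C^{\mathsf T}x'$ for some endomorphism $C$ of $X$ commuting with $K$.
\end{lemma}

\begin{proof}
Sufficiency follows by substitution. For necessity, let $\mathcal A$ be the linear span of $K$ in $\operatorname{End}(X)$. This is an algebra closed under transposition, and the hypothesis holds for all $A\in\mathcal A$. Suppose $a\in\mathcal A$ and $ax=0$. For every $b\in\mathcal A$,
\[
\ip{a\dot x}{bx'}=\ip{\dot x}{a^{\mathsf T}bx'}=-\ip{x}{a^{\mathsf T}b\dot x'}=-\ip{ax}{b\dot x'}=0.
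\]
Since $x'$ is cyclic, $a\dot x=0$. So $C(ax)=a\dot x$ defines an endomorphism of $X=\mathcal Ax$. It commutes with $K$, and $Cx=\dot x$. Finally, for all $a\in\mathcal A$,
\[
\ip{a^{\mathsf T}x}{\dot x'+C^{\mathsf T}x'}=\ip{x}{a\dot x'}+\ip{\dot x}{ax'}=0,
\]
and so $\dot x'=-C^{\mathsf T}x'$.
\end{proof}

We call $X$ \emph{full} if it has a cyclic vector and $X^K=0$. The zero space is full. For $x\in U$, the affine hull of $Kx$ contains its average $x^0\in U^K$, so it equals $x^0+\spn K(x-x^0)$. This span is an invariant subspace, and so is the sum of the spans of the orbits of the isotypic components of $x-x^0$. It follows that $\mu$ is a sum of contributions from the isotypic components of $U$. The fixed space contributes its dimension, and any other component contributes the least codimension of the span of an orbit in it.

\begin{definition}\label{d:types}
Suppose $U=Y\oplus X$ is an invariant orthogonal decomposition with $X$ full.
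\begin{itemize}
\item $\Gamma$ has \emph{type I} if $K$ acts trivially on $Y$. Then $\mu=\dim Y$, and we put $s=\dim\Sym(X)$.
\item $\Gamma$ has \emph{type II} if $Y$ is the isotypic component of a non-trivial character $K\to\{\pm1\}$ and $\dim Y\ge2$. Then $\mu=\dim Y-1$, and we put $s=\dim\Sym(X)+1$.
\end{itemize}
For both types we put $\kappa=\dim W^K+\dim\Skew(X)$, so that $k=\kappa+\binom{\mu+1}2$ by \eqref{e:k}.
\end{definition}

When $\mu=0$, the number $s$ is the dimension of the space of invariant quadratic forms on $U$. In general $\dim\Sym(X)\le\dim X$, since $X$ has a cyclic vector, and so $s\le d-\mu$.

\begin{lemma}\label{l:types}
\begin{enumerate}[(i)]
\item If $\mu\le1$, then $\Gamma$ has type I or II.
\item If $k=0$, then $\mu=0$ and $s$ is the number of irreducible summands of $U$.
\item If $d=3$, then $\Gamma$ has type I or II, or is generated by a half-turn.
\end{enumerate}
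\end{lemma}

\begin{proof}
(i) If no non-trivial isotypic component contributes to $\mu$, then $\Gamma$ has type I. Otherwise one such component contributes $1$, and all other components contribute $0$. That component has an invariant hyperplane, so it belongs to a character, and it is not a line. This is type II.

(ii) By \eqref{e:k}, $U^K=0$ and $\Skew(U)=0$. An isomorphism $f$ between two orthogonal irreducible summands, extended by zero, would give a non-zero element $f-f^{\mathsf T}$ of $\Skew(U)$. So the isotypic components are irreducible, and every non-zero vector in one of them is cyclic for it. Hence $\mu=0$. An element of $\Sym(U)$ preserves each component, and acts on it as a scalar because its eigenspaces are invariant.

(iii) If no non-trivial irreducible constituent of $U$ is repeated, then $\Gamma$ has type I. Otherwise the repeated constituent is a character, and its isotypic component has a complement $X$ in $U$ of dimension at most one. This is type II unless $X$ is a fixed line. In that case $W=0$ and $\Gamma$ is generated by the half-turn about $X$.
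\end{proof}

\section{Symmetry groups in arbitrary dimension}\label{sec:high}

We first compute $\rho$ for the groups of types I and II, and then read off the characterisations.

\subsection{A rank formula}

Let $H$ be a simple graph. Write $r_j(H)$ for its generic rigidity rank in $\R^j$, that is, the maximum rank of
\[
\dot z\mapsto\big(\ip{z_v-z_w}{\dot z_v-\dot z_w}\big)_{vw\in H}
\]
over $z:V(H)\to\R^j$. Write $b_j(H)$ for the maximum rank of
\begin{equation}\label{e:compl}
\dot y\mapsto\big(\ip{y_v}{\dot y_w}+\ip{\dot y_v}{y_w}\big)_{vw\in H}
\end{equation}
over $y:V(H)\to\R^j$. For bipartite $H$ this is the rank function of the rank $j$ matrix completion matroid \cite{SC}. If $H$ is connected with $n$ vertices, then $r_0(H)=0$ and $r_1(H)=n-1$. If it is also bipartite, then $b_1(H)=n-1$.

We use a form of the well-known link between completion and rigidity (compare \cite{JJT}). For $z_v\in\R^\mu$ and $\lambda_v\neq0$, substitute
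\begin{equation}\label{e:sub}
y_v=\lambda_v(z_v,1),\qquad \dot y_v=\lambda_v\big(\dot z_v,\,-\ip{z_v}{\dot z_v}-c_v\big).
\end{equation}
This parametrises almost all $y_v\in\R^{\mu+1}$ and all $\dot y_v$. We have $\ip{y_v}{\dot y_v}=-\lambda_v^2c_v$, and the entry $vw$ of \eqref{e:compl} becomes $-\lambda_v\lambda_w$ times the left side of the equation
\begin{equation}\label{e:sys}
\ip{z_v-z_w}{\dot z_v-\dot z_w}+c_v+c_w=0.
\end{equation}

\begin{lemma}\label{l:columns}
Fix $z:V(H)\to\R^\mu$ and $c^1,\dots,c^s\in\R^{V(H)}$. Put $c=\sum_jt_jc^j$, and regard \eqref{e:sys}, for $vw\in H$, as a linear system in $\dot z$ and $t_1,\dots,t_s$. Its rank is at most $\min\{r_\mu(H)+s,\,b_{\mu+1}(H)\}$, with equality for almost all $(z,c^1,\dots,c^s)$.
\end{lemma}

\begin{proof}
Consider the linear map sending $(\dot z,c)$ to the left sides of \eqref{e:sys}. Its rank is at most $r_\mu(H)$ on the subspace $c=0$, and by \eqref{e:sub} it is at most $b_{\mu+1}(H)$ overall. Both bounds are attained for almost all $z$. Each $c^j$ adds at most one to the rank, and can be chosen to add one until the overall rank is reached.
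\end{proof}

\begin{theorem}\label{t:rank}
Let $\Gamma$ have type I or II, and let $F\subseteq E$ be connected with $n=n(F)$. Then
\[
\rho(F)=(d-\mu)n-\kappa+
\begin{cases}
r_\mu(\bar F)&\text{if $F$ is not bipartite},\\
\min\{r_\mu(\bar F),\,b_{\mu+1}(\bar F)-s\}&\text{if $F$ is bipartite}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $x_v$ and $\dot x_v$ be the $X$-components of $p_v$ and $u_v$. We may restrict to placements in which every $x_v$ is cyclic. We solve the equations of Lemma \ref{l:eq} for the edges of $F$.

By \eqref{e:W}, the $W$-component of $u$ is a constant in $W^K$. By Lemma \ref{l:cyclic}, equation \eqref{e:cross} for $X$ says that $\dot x_v=C_vx_v$, where the $C_v$ commute with $K$ and $C_w=-C_v^{\mathsf T}$ for each $vw\in F$. The $C_v$ are unique. So their skew-symmetric parts are equal, and their symmetric parts change sign along each edge. If $F$ is not bipartite, the symmetric parts vanish. If $F$ is bipartite, they are $\epsilon_vh$ for some $h\in\Sym(X)$, where $\epsilon_v=\pm1$ records the side of $v$. The constant in $W^K$ and the skew-symmetric part do not occur in the remaining equations, so they contribute $\kappa$ to $\dim Z(F,p)$.

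Let $h_1,\dots,h_\sigma$ be a basis of $\Sym(X)$, and put $q_j(x)=\ip x{h_jx}$. At a cyclic vector $x$ the gradients $2h_jx$ are independent. Hence $(q_1,\dots,q_\sigma)$ maps the set of cyclic vectors onto an open subset of $\R^\sigma$. Writing $h=\sum_jt_jh_j$, we have
\[
\ip{x_v}{\dot x_v}=\epsilon_v\sum_{j=1}^\sigma t_jq_j(x_v)
\]
in the bipartite case, and $\ip{x_v}{\dot x_v}=0$ otherwise.

\emph{Type I.} Let $z_v$ and $\dot z_v$ be the $Y$-components. The only remaining equation is \eqref{e:norm}, which is \eqref{e:sys} with $c_v=\ip{x_v}{\dot x_v}$. So $c=0$ if $F$ is not bipartite. Otherwise $c=\sum_{j=1}^st_jc^j$, where $s=\sigma$ and $c^j_v=\epsilon_vq_j(x_v)$.

\emph{Type II.} Write the $Y$-components as in \eqref{e:sub}. Then \eqref{e:cross} for $Y$ becomes \eqref{e:sys}. Equation \eqref{e:norm} reads $g_v+g_w=0$, where $g_v=\ip{x_v}{\dot x_v}-\lambda_v^2c_v$. If $F$ is not bipartite, this means $g=0$, that is, $c=0$. If $F$ is bipartite, it means $g_v=\epsilon_vt_s$ for one further parameter $t_s$, where $s=\sigma+1$. Thus $c=\sum_{j=1}^st_jc^j$, with
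\[
c^j_v=\epsilon_vq_j(x_v)/\lambda_v^2\quad(j\le\sigma),\qquad c^s_v=-\epsilon_v/\lambda_v^2.
\]

We finish both types together. If $F$ is not bipartite, then $c=0$, loops impose nothing further, and $\dot z$ is any infinitesimal flex of the ordinary framework $(\bar F,z)$. So $\min_p\dim Z(F,p)=\kappa+\mu n-r_\mu(\bar F)$. If $F$ is bipartite, then $(z,c^1,\dots,c^s)$ ranges over a non-empty open set as $p$ varies. Lemma \ref{l:columns} gives
\[
\min_p\dim Z(F,p)=\kappa+\mu n+s-\min\{r_\mu(\bar F)+s,\,b_{\mu+1}(\bar F)\}.
\]
Subtracting from $dn$ gives the formula.
\end{proof}

\subsection{Groups with large orbits}

We can now prove our main result for general $d$.

\begin{theorem}\label{t:main}
Let $\Gamma\le\Iso(\R^d)$ have an orbit that affinely spans $\R^d$. Then $G$ has a minimally rigid gain map if and only if $G$ is $(d,k)$-tight and every connected bipartite $F\subseteq E$ satisfies
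\begin{equation}\label{e:bip}
|F|\le(d+1)\,n(F)-k-s-1.
\end{equation}
If instead $\mu=1$, the same holds with \eqref{e:bip} replaced by
\begin{equation}\label{e:bip1}
|F|\le(d-1)\,n(F)-k-s+1+b_2(\bar F).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{l:types}(i), Theorem \ref{t:rank} applies. For $\mu\le1$ we have $k=\kappa+\mu$ and $r_\mu(\bar F)=\mu(n(F)-1)$. So $\rho(F)=d\,n(F)-k$ for connected non-bipartite $F$. For connected bipartite $F$, $\rho(F)$ is the smaller of $d\,n(F)-k$ and the right side of \eqref{e:bip} or \eqref{e:bip1}. Now use Proposition \ref{p:rado}(i).
\end{proof}

Condition \eqref{e:bip} follows from sparsity when $n(F)>s$, so it only concerns subgraphs with at most $s\le d$ vertices. Condition \eqref{e:bip1} is combinatorial as well, since Bernstein \cite{Bern17} described $b_2$ in terms of acyclic orientations. By Lemma \ref{l:types}(ii), we obtain the following answer to the question in \cite{DGKN}.

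\begin{corollary}\label{c:k0}
Let $\Gamma\le O(d)$ have $k(\Gamma)=0$, and let $s$ be the number of irreducible summands of $\R^d$. A $(d,0)$-tight multigraph has a rigid gain map if and only if each connected bipartite subgraph with $n$ vertices, $2\le n\le s$, has at most $(d+1)n-s-1$ edges.
\end{corollary}

\begin{example}
For the plane dihedral group of order $4$ we have $s=2$, so the condition forbids four parallel edges. This recovers a result of \cite{DGKN}. For the rotation group of a regular tetrahedron, which has order $12$, we have $s=1$, so every $(3,0)$-tight multigraph has a rigid gain map. For the symmetry group of a prism over a regular $j$-gon, with $j\ge5$, we have $k=0$ and $s=2$. So two vertices joined by six edges have no rigid gain map, however large $j$ is.
\end{example}

\subsection{Irreducible groups}

We next determine when the count $(d,k)$ is sufficient by itself.

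\begin{theorem}\label{t:irr}
Let $\Gamma\le\Iso(\R^d)$ have $k\le d$. Every $(d,k)$-tight multigraph has a rigid gain map if and only if $U$ is zero or irreducible. In particular, for a point group this holds if and only if $\Gamma$ acts irreducibly on $\R^d$.
\end{theorem}

\begin{proof}
If $U$ is zero, or irreducible and non-trivial, then $\mu=0$ and $s\le1$, so \eqref{e:bip} follows from sparsity. If $U$ is a fixed line, then $\mu=1$ and $s=0$. Here \eqref{e:bip1} follows from sparsity, because $b_2\ge r_1$. So Theorem \ref{t:main} gives sufficiency.

Now let $U=U'\oplus U''$ be an invariant orthogonal decomposition with both summands non-zero. Let $G$ consist of two vertices $v,w$ joined by $2d-k$ edges, so that $G$ is $(d,k)$-tight. Suppose first that some $A\in K$ acts non-trivially on $U'$. Put
\[
a=\|p_v''\|^2-\|p_w''\|^2,\qquad b=\|p_w'\|^2-\|p_v'\|^2,
\]
and let $h$ act as $a$ on $U'$, as $b$ on $U''$, and as $0$ on $W$. Set $u_v=hp_v$ and $u_w=-hp_w$. For every $\gamma\in\Gamma$ and every edge $e=vw$,
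\[
R_{e,\gamma}(u)=\ip{p_v}{hp_v}-\ip{p_w}{hp_w}=0.
\]
So $u$ is a flex for every gain map. A trivial flex would satisfy $\ip{p_v-Ap_v}{u_v-Au_v}=0$. For our $u$ this quantity is
\[
a\|p_v'-Ap_v'\|^2+b\|p_v''-Ap_v''\|^2,
\]
which is a non-zero polynomial in $p$, as its dependence on $p_w''$ shows. By Lemma \ref{l:trivial}, $G$ has no rigid gain map.

By symmetry, the only other case is that $K$ acts trivially on $U$. Add a vertex $v'$ joined to $w$ by $d$ edges, which keeps $G$ tight. Since $\dim U\ge2$, for almost all $p$ there is a vector $u_{v'}\in U$ orthogonal to $p_{v'}-p_w$ but not to $p_{v'}-p_v$. With $u_v=u_w=0$, this is a non-trivial flex for every gain map.
\end{proof}

This contains the density theorems of \cite{DGKN}. Indeed, let $d\geq2$. Only scalar matrices commute with $O(d)$, so by compactness there is an $\varepsilon>0$, depending only on $d$, such that the same is true of every $\varepsilon$-dense subgroup. Such a subgroup is irreducible and has $k=0$.

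\subsection{Crystallographic groups}

The case $U=0$ of Theorem \ref{t:main}, in which $\mu=s=0$, reads as follows.

\begin{corollary}\label{c:cryst}
Let $\Gamma$ contain $d$ linearly independent translations. Then $k$ is the dimension of the space of vectors fixed by all linear parts, and $G$ has a minimally rigid gain map if and only if it is $(d,k)$-tight.
\end{corollary}

For $k=d$ this is Whiteley's theorem \cite{Wh}. For $k=0$ it proves the conjecture of \cite{DGKN} stated in the introduction.

We can also let the lattice deform. Let $\Gamma$ be crystallographic. Following \cite{BS14}, we keep the affine action fixed and allow the inner product to vary among the $K$-invariant ones. A flex is now a pair $(u,h)$ with $h\in\Sym(\R^d)$, and the row of an edge $e=vw$ with gain $\gamma$ is
\[
(u,h)\mapsto R_{e,\gamma}(u)+\ip{p_v-\gamma p_w}{h(p_v-\gamma p_w)}.
\]
The trivial flexes are those with $h=0$ and $u$ a constant fixed by $K$. Minimal rigidity is defined as before.

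\begin{theorem}\label{t:flex}
Let $\Gamma$ be crystallographic and let $\sigma=\dim\Sym(\R^d)$. Then $G$ has a gain map that is minimally rigid with flexible lattice if and only if $G$ consists of a spanning $(d,k)$-tight subgraph and $\sigma$ further edges.
\end{theorem}

\begin{proof}
Suppose $(u,h)$ is annihilated by the rows of $e=vw$ for all gains. By Lemma \ref{l:normal}, $\ip{y}{u_v-Au_w}+\ip y{hy}=0$ for all $A\in K$ and all $y\in\R^d$. This is equivalent to $h=0$ together with \eqref{e:W}. So the rows of a non-empty set $F$, taken with all gains, span a space of dimension $\rho(F)+\sigma$.

By Theorem \ref{t:rado} and Proposition \ref{p:rado}, the maximum rank is therefore $\min\{|E|,\,r+\sigma\}$, where $r\le d|V|-k$ is the maximum rank with a fixed lattice. Hence a minimally rigid gain map exists if and only if $|E|=d|V|-k+\sigma$ and $r=d|V|-k$. By Corollary \ref{c:cryst}, the last equality holds if and only if $G$ has a spanning $(d,k)$-tight subgraph.
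\end{proof}

For a lattice of translations, $k=d$ and $\sigma=\binom{d+1}2$, and we recover the theorem of Borcea and Streinu \cite{BS11}.

\section{Three-dimensional symmetry groups}\label{sec:three}

By Lemma \ref{l:types}(iii), the only group in $\R^3$ not covered by Theorem \ref{t:rank} is the one generated by a half-turn. We deal with it first.

\subsection{Half-turn symmetry}

Let $H$ be a simple graph. Call a family of non-zero reals $\tau_{vw}=-\tau_{wv}$, for $vw\in H$, \emph{admissible} if $\tau_{vw}\ne\tau_{vw'}$ whenever $w\ne w'$. For $S\subseteq V(H)$, let $M_S(\tau)$ be the matrix of the linear forms
\[
\tau_{vw}(\beta_v-\beta_w)+\alpha_v+\alpha_w\qquad(vw\in H)
\]
in the variables $\beta_v$ for $v\in V(H)$ and $\alpha_v$ for $v\in S$. The other $\alpha_v$ are set to zero.

\begin{lemma}\label{l:ear}
Let $F$ be $(3,2)$-sparse with no three parallel edges, let $\tau$ be admissible for $\bar F$, and let $S\subseteq V(F)$ contain no vertex with a loop. Then
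\[
|F|\le2\rank M_S(\tau)+|V(F)\setminus S|.
\]
\end{lemma}

\begin{proof}
We work in the row matroid of $M_S(\tau)$, with rank function $\operatorname{rk}$. Put $\omega(v)=3$ for $v\in S$ and $\omega(v)=2$ otherwise, and extend $\omega$ additively to sets. Consider a combination of the rows in a set $C$, with all coefficients non-zero, that vanishes in the columns of a set $N\subseteq V(C)$. We note two facts.
\begin{enumerate}[(a)]
\item Each $v\in N$ has degree at least $\omega(v)$ in $C$. Indeed, the entries at $\beta_v$ are non-zero, and for $v\in S$ any two of the pairs $(\tau_{vw},1)$ are independent.
\item The number of edges of $C$ with exactly one end in $N$ is not one. Indeed, the sum of the columns $\beta_v$ over $v\in N$ is non-zero precisely on such edges.
\end{enumerate}

Let $B$ be the set of coloops. Let $H_1,\dots,H_j$ be the connected components of the edge set $\bar F\setminus B$, with vertex sets $V_1,\dots,V_j$. Since these components use disjoint sets of columns, every edge of $H_i$ lies in a circuit inside $H_i$, and
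\[
\rank M_S(\tau)=|B|+\sum_i\operatorname{rk}(H_i).
\]
We claim that
\begin{equation}\label{e:ear}
2\operatorname{rk}(H_i)\ge\omega(V_i)-2.
\end{equation}
Call a non-empty set $H'\subseteq H_i$ \emph{good} if $2\operatorname{rk}(H')\ge\omega(V(H'))-2$. By (a), every circuit in $H_i$ is good. Choose a good set $H'$ with as many vertices as possible, and suppose that $V(H')\ne V_i$. Some edge $e$ of $H_i$ has exactly one end in $V(H')$. As $e$ is not a coloop of $H_i$, it lies in a circuit $C$ of the contraction $H_i/H'$. So a combination of the rows of $C$, with all coefficients non-zero, lies in the span of the rows of $H'$. It therefore vanishes in the columns of $N=V(C)\setminus V(H')$.

By (b), at least two edges of $C$ join $N$ to $V(H')$. Counting ends of edges and using (a), we get $2|C|\ge\omega(N)+2$. Since $\operatorname{rk}(H'\cup C)=\operatorname{rk}(H')+|C|-1$, the set $H'\cup C$ is good. This contradicts the choice of $H'$, and proves \eqref{e:ear}.

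By sparsity and \eqref{e:ear}, the number of edges of $F$ with both ends in $V_i$ is at most
\[
3|V_i|-2=\omega(V_i)-2+|V_i\setminus S|\le2\operatorname{rk}(H_i)+|V_i\setminus S|.
\]
Every other edge of $F$ is one of at most $2|B|$ edges lying over $B$, or is a loop at a vertex outside $S\cup V_1\cup\dots\cup V_j$. By sparsity, each vertex has at most one loop. Adding these bounds gives the result.
\end{proof}

\begin{theorem}\label{t:half}
Let $\Gamma$ be generated by a half-turn of $\R^3$, and let $|V|\ge2$. Then $G$ has a minimally rigid gain map if and only if it is $(3,2)$-tight and has no three parallel edges.
\end{theorem}

\begin{proof}
Here $k=\mu=2$. Translation along the axis and rotation about it show that $\rho(F)\le3n(F)-2$ for non-empty $F$. Three parallel edges cannot receive distinct gains. So the conditions are necessary. For sufficiency, by Proposition \ref{p:rado} we must show that $\rho(F)\ge|F|$ for each connected $F\subseteq E$.

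Take the third coordinate axis as the axis of $\Gamma$, and let
\[
p_v=\big(\sqrt{\lambda_v}\cos\theta_v,\ \sqrt{\lambda_v}\sin\theta_v,\ z_v\big).
\]
Here the $\theta_v\in(0,\pi/2)$ are distinct, the $z_v$ are distinct, and the $\lambda_v>0$ will be chosen later. Describe $u_v$ by its radial velocity $\alpha_v\sqrt{\lambda_v}$, its angular velocity $\beta_v$, and its axial velocity $\zeta_v$. By Lemma \ref{l:eq}, a loop at $v$ imposes $\alpha_v=0$, and an edge $vw\in\bar F$ imposes
\[
\tau_{vw}(\beta_v-\beta_w)+\alpha_v+\alpha_w=0,\qquad
\tau'_{vw}(\zeta_v-\zeta_w)+\lambda_v\alpha_v+\lambda_w\alpha_w=0,
\]
where $\tau_{vw}=\tan(\theta_w-\theta_v)$ and $\tau'_{vw}=z_v-z_w$. Both $\tau$ and $\tau'$ are admissible.

Let $Q$ be the set of vertices of $V(F)$ with no loop in $F$. For $v\in Q$, let $a_v$ be the column $\alpha_v$ of $M_Q(\tau)$, taken modulo the column space of $M_\emptyset(\tau)$. Define $a'_v$ in the same way from $\tau'$. The system above has rank
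\[
|V(F)\setminus Q|+\rank M_\emptyset(\tau)+\rank M_\emptyset(\tau')+\dim\spn\{(a_v,\lambda_va_v'):v\in Q\}.
\]
By Theorem \ref{t:rado}, we can choose one of $(a_v,0)$ and $(0,a'_v)$ for each $v\in Q$ so that the chosen vectors span a space of dimension
\[
\min_{S\subseteq Q}\big(\dim\spn\{a_v\}_{v\in S}+\dim\spn\{a'_v\}_{v\in S}+|Q\setminus S|\big).
\]
Take $\lambda_v$ very small in the first case and very large in the second. After rescaling, each $(a_v,\lambda_va'_v)$ is then close to the chosen vector, so these vectors span at least this dimension. Hence
\[
\rho(F)\ge\min_{S\subseteq Q}\big(\rank M_S(\tau)+\rank M_S(\tau')+|V(F)\setminus S|\big).
\]
Averaging the inequalities of Lemma \ref{l:ear} for $\tau$ and $\tau'$ shows that the right side is at least $|F|$.
\end{proof}

\subsection{All non-trivial groups}

In $\R^3$ the number $s$ is small enough that the completion ranks can be removed from Theorem \ref{t:rank}.

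\begin{lemma}\label{l:small}
Let $H$ be a simple bipartite graph with $m$ edges. If $\mu\in\{0,1,2\}$ and $0\le s\le3-\mu$, then
\[
\min\{r_\mu(H)+s,\,b_{\mu+1}(H)\}=\min\{r_\mu(H)+s,\,m\}.
\]
\end{lemma}

\begin{proof}
Extend a basis of $H$ in the $\mu$-dimensional rigidity matroid to a set $H'\subseteq H$ of $\min\{r_\mu(H)+s,m\}$ edges. Since $b_{\mu+1}(H)\le m$, it suffices to show that the rows of $H'$ in \eqref{e:compl} are independent for generic $y:V(H)\to\R^{\mu+1}$.

Let $C\subseteq H'$ be the support of a dependence, and let $n=n(C)$. At each vertex the dependence gives a linear relation among the positions of its neighbours in $C$. So all degrees are at least $\mu+2$, and $n\ge2\mu+4$ because $C$ is bipartite. Then
\[
\tfrac12(\mu+2)n\le|C|\le r_\mu(C)+s\le\mu n-\tbinom{\mu+1}2+3-\mu.
\]
For $\mu=0,1,2$ this gives $n\le3$, $n\le2$ and $0\le-2$ respectively, a contradiction in each case.
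\end{proof}

Recall that $r_2(H)$ is the largest size of an edge set of $H$ in which every non-empty subset $F$ has $|F|\le2n(F)-3$ \cite{PG,Laman}. So all the conditions in the next theorem are combinatorial.

\begin{theorem}\label{t:3d}
Let $\Gamma$ be a non-trivial subgroup of $\Iso(\R^3)$, and let $|V|\ge2$. If $\Gamma$ is generated by a half-turn, then $G$ has a minimally rigid gain map if and only if it is $(3,2)$-tight with no three parallel edges. Otherwise $\Gamma$ has type I or II with $\mu\le2$, and $G$ has a minimally rigid gain map if and only if the following hold:
\begin{enumerate}[(i)]
\item $|E|=3|V|-k$;
\item $|F|\le(3-\mu)\,n(F)-\kappa+r_\mu(\bar F)$ for every connected $F\subseteq E$;
\item $|F|\le(3-\mu)\,n(F)-\kappa+m(F)-s$ for every connected bipartite $F\subseteq E$.
\end{enumerate}
For each $\Gamma$, these conditions can be tested in deterministic polynomial time.
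\end{theorem}

\begin{proof}
The first case is Theorem \ref{t:half}. In the second, Lemma \ref{l:types}(iii) gives the type. Some orbit has at least two points, so $\mu\le2$. Since $s\le3-\mu$, the characterisation follows from Proposition \ref{p:rado}(i), Theorem \ref{t:rank} and Lemma \ref{l:small}.

Sparsity can be tested, and $r_2$ computed, in polynomial time \cite{LS}. This settles the first case, and in the second it lets us evaluate $\rho$. Conditions (ii) and (iii) say that the submodular function $\rho(F)-|F|$ is non-negative, which can be tested in polynomial time \cite{GLS}.
\end{proof}

\begin{example}
The table lists the outcome for all non-trivial finite point groups, in Schoenflies notation. In each row we require $|E|=3|V|-k$. The inequalities refer to connected sets $F$ with $n=n(F)$ and $m=m(F)$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccll}
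\hline
group&$\mu$&$k$&$s$&all $F$&further condition\\
\hline
$T,T_d,T_h,O,O_h,I,I_h$&0&0&1&$|F|\le3n$&none\\
$D_j,D_{jh}$ $(j\ge3)$, $D_{jd}$ $(j\ge2)$&0&0&2&$|F|\le3n$&no 6 parallel edges\\
$D_2,D_{2h}$&0&0&3&$|F|\le3n$&no 5 parallel edges\\
$C_{jh}$ $(j\ge3)$, $S_{2j}$ $(j\ge2)$&0&1&2&$|F|\le3n-1$&no 5 parallel edges\\
$C_{jv}$ $(j\ge3)$&1&1&1&$|F|\le3n-1$&$|F|\le2n+m-1$ if bipartite\\
$C_{2v},C_{2h}$&1&1&2&$|F|\le3n-1$&$|F|\le2n+m-2$ if bipartite\\
$C_j$ $(j\ge3)$&1&2&1&$|F|\le3n-2$&$|F|\le2n+m-2$ if bipartite\\
$C_2$&2&2&--&$|F|\le3n-2$&no 3 parallel edges\\
$C_s,C_i$&2&3&1&$|F|\le n+r_2(\bar F)$&$|F|\le n+m-1$ if bipartite\\
\hline
\end{tabular}
\end{center}
The agreement between $C_s$ and $C_i$, and between $C_{2v}$ and $C_{2h}$, is in line with the pairing of symmetry groups in \cite{CNSW}.
\end{example}

\subsection{The remaining groups}

For the trivial group, our problem is that of generic rigidity. The next result shows that for $d\ge4$ the same difficulty arises for non-trivial groups.

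\begin{proposition}\label{p:hard}
Let $\Gamma$ be generated by a reflection of $\R^d$, where $d\geq 2$. Let $H$ be a simple graph with at least $d$ vertices, and form $G$ by adding one loop at each vertex. Then $G$ has a minimally rigid gain map if and only if $H$ is generically minimally rigid in $\R^{d-1}$.
\end{proposition}

\begin{proof}
The group has type I, with $\mu=d-1$, $\kappa=0$, $s=1$ and $k=\binom d2$. So $|E|=d|V|-k$ if and only if $H$ has $(d-1)|V|-\binom d2$ edges. If $F$ is a component of $G$, including its loops, then by Theorem \ref{t:rank} the inequality $|F|\le\rho(F)$ says that $m(F)\le r_{d-1}(\bar F)$. So $H$ must be independent in $\R^{d-1}$.

Conversely, let $H$ be independent and $F$ connected. Then $b_d(\bar F)=r_{d-1}(\bar F)=m(F)$. Hence $\rho(F)=n(F)+m(F)$ if $F$ is not bipartite, and $\rho(F)=n(F)+m(F)-1$ if it is. In both cases $|F|\le\rho(F)$, and Proposition \ref{p:rado}(i) completes the proof.
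\end{proof}

Thus an extension of Theorem \ref{t:3d} to any $d\ge4$ would characterise generic rigidity in $\R^{d-1}$. There is a similar obstacle to extending Theorem \ref{t:main} to $\mu=2$. For the group of sign changes of $s$ coordinates of $\R^{s+2}$, Theorem \ref{t:rank} gives $\rho(F)=s(n(F)-1)+b_3(\bar F)$ whenever $F$ is connected and bipartite with $m(F)\le s$. We know of no combinatorial description of $b_3$.

\end{document}
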